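\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\bk}{\mathrm{bk}}
\let\eps=\varepsilon
\let\rho=\varrho

\begin{document}

\title{The Ramsey--Tur\'an problem for books}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C35}
\keywords{Ramsey--Tur\'an problem, cliques, books, independence number}

\begin{abstract}
L\"uders and Reiher determined the largest edge density of $K_t$-free graphs on $n$ vertices
with independence number below $\delta n$, provided that $\delta$ is very small. In such graphs
no $K_{t-2}$ has $\delta n$ common neighbours. We allow copies of $K_t$, assume only that every
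$K_{t-2}$ has at most $\beta n$ common neighbours, and determine the largest density for all
sufficiently small $\delta$ and $\beta$.

For $t=4$ the independence number need not be small. If $\beta$ is below an absolute constant,
then for every $\delta\in(0,\frac12]$ the answer is
\[
 \tfrac14+\delta^2+\beta(1-2\delta)\quad\text{if }\beta\le\delta,
 \qquad\qquad
 \tfrac14+\tfrac12(\delta+\beta)-\delta\beta\quad\text{if }\beta\ge\delta .
\]
The L\"uders--Reiher formula is the case $\beta=\delta$, and Mantel's bound is the case
$\delta=\frac12$.
\end{abstract}

\maketitle

\section{Introduction}

The extremal graphs in Tur\'an's theorem consist of a few very large independent sets.
Ramsey--Tur\'an theory, which goes back to Vera T.~S\'os, asks how many edges are lost when such
sets are forbidden. Let $f_t(\delta)$ be the asymptotically largest density $2e(G)/n^2$ of a
$K_t$-free graph $G$ on $n$ vertices with $\alpha(G)<\delta n$. As $\delta\to0$, this function
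tends to
\[
 \rho_t=\begin{cases}\frac{3t-10}{3t-4}&\text{for even $t$,}\\[2pt]
 \frac{t-3}{t-1}&\text{for odd $t$.}\end{cases}
\]
The odd case is due to Erd\H os and S\'os~\cite{ES}, the case $t=4$ to Szemer\'edi~\cite{Sz72} and
to Bollob\'as and Erd\H os~\cite{BE}, and the remaining cases to Erd\H os, Hajnal, S\'os, and
Szemer\'edi~\cite{EHSS}. Fox, Loh, and Zhao~\cite{FLZ} showed that $f_4(\delta)-\frac14$ has order
$\delta$. L\"uders and Reiher~\cite{LR} then proved that
\begin{equation}\label{eq:LR}
 f_t(\delta)=\begin{cases}\rho_t+\delta-\delta^2&\text{for even $t$,}\\
 \rho_t+\delta&\text{for odd $t$,}\end{cases}
\end{equation}
whenever $\delta$ is small enough in terms of $t$. For $t=4$, Csaba~\cite{Cs} found a proof
without the regularity lemma, which gives an explicit, though minute, range of $\delta$. Some
restriction is needed in~\eqref{eq:LR}, as balanced complete tripartite graphs show for $t=4$.

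A second classical line of research concerns books. Write $\bk_k(G)$ for the largest number of
common neighbours of a $K_k$ in $G$, with $\bk_k(G)=0$ if there is no $K_k$. Erd\H os~\cite{E62}
proved that more than $n^2/4$ edges force $\bk_2(G)$ to be linear in $n$. The sharp form of this
result,
\begin{equation}\label{eq:Edwards}
 e(G)>n^2/4\quad\Longrightarrow\quad \bk_2(G)\ge n/6,
\end{equation}
is due to Edwards and to Khad\v ziivanov and Nikiforov~\cite{KN}; see~\cite{BN,CFS,Mu} for later
work.

The two subjects are linked by a simple observation. If $G$ is $K_t$-free, then the common
neighbourhood of every $K_{t-2}$ is independent, whence $\bk_{t-2}(G)\le\alpha(G)$. So the number
$\delta$ in~\eqref{eq:LR} bounds two different parameters at once. To separate them, we define for
$\delta,\beta>0$
\[
 g_t(\delta,\beta)=\sup\Bigl\{\frac{2e(G)}{n^2}\colon\ v(G)=n,\ \ \alpha(G)\le\delta n,\ \
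 \bk_{t-2}(G)\le\beta n\Bigr\}.
\]
The graphs in this definition may contain $K_t$, and we have $f_t(\delta)\le g_t(\delta,\delta)$.
Replacing every vertex by the same number of independent copies changes none of the three ratios
involved. We may therefore always suppose that $n$ is large.

Our first result shows that for $t=4$ only the books need to be small. It covers the whole range
of the independence number.

\begin{thm}\label{thm:four}
There is a constant $\beta_*>0$ such that for all $\beta\in(0,\beta_*]$ and
$\delta\in(0,\frac12]$ we have
\[
 g_4(\delta,\beta)=\begin{cases}
 \frac14+\delta^2+\beta(1-2\delta)&\text{if }\beta\le\delta,\\[2pt]
 \frac14+\frac12(\delta+\beta)-\delta\beta&\text{if }\beta\ge\delta.
 \end{cases}
\]
\end{thm}

For $\delta\ge\frac12$ the value is $\frac12$, by~\eqref{eq:Edwards}. We shall use the upper bound
in an unnormalised form. Put
\[
 \Lambda(n,A,B)=\begin{cases}Bn-B^2+(A-B)^2&\text{if }B\le A,\\
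 \frac12(A+B)n-AB&\text{if }B\ge A.\end{cases}
\]
This function increases with $n$, and
\begin{equation}\label{eq:Lambda}
 \Lambda(n,A,B)\ge\max\bigl(A^2,\tfrac12Bn\bigr)\qquad\text{for }0<A,B\le n/2.
\end{equation}

\begin{thm}\label{thm:main}
There is a constant $\beta_*>0$ with the following property. If $0<A\le n/2$ and
$0<B\le\beta_*n$, then every graph $G$ on $n$ vertices with $\alpha(G)\le A$ and $\bk_2(G)\le B$
satisfies
\[
 2e(G)\le\tfrac14n^2+\Lambda(n,A,B).
\]
\end{thm}

In particular, among graphs with independence number at most $A\le n/2$, the threshold for books
of linear size lies asymptotically at $n^2/8+A^2/2$ edges. Szemer\'edi's theorem is one end of this
statement and Erd\H os's theorem is the other.

For larger cliques we determine $g_t$ in a neighbourhood of the origin.

\begin{thm}\label{thm:all}
For every $t\ge5$ there is some $\gamma_t>0$ such that for all $\delta,\beta\in(0,\gamma_t]$ and
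$\mu=\min(\delta,\beta)$ we have
\[
 g_t(\delta,\beta)=\begin{cases}
 \rho_t+\delta^2+\mu(1-2\delta)&\text{for even $t$,}\\
 \rho_t+\mu&\text{for odd $t$.}\end{cases}
\]
\end{thm}

Except when $t=4$ and $\beta>\delta$, the lower bounds in Theorems~\ref{thm:four}
and~\ref{thm:all} come from $K_t$-free graphs. Thus~\eqref{eq:LR} is the case $\beta=\delta$.
For $\beta<\delta$ we obtain a sharp improvement of~\eqref{eq:LR}: the linear term is governed by
the books alone, and the independence number enters at most quadratically. For $\beta>\delta$ and
$t\ge5$ we learn that a density above~\eqref{eq:LR} forces a $K_{t-2}$ with $\gamma_tn$ common
neighbours, however small $\delta$ is. An edge among these neighbours then completes a $K_t$.

Two matters remain open. First, our constants come from the regularity lemma and we do not know
their best values. Random graphs give $g_4(\delta,\beta)\ge\sqrt\beta$, so $\beta_*<0.09$.
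Second, we have not determined $g_t$ for all $\delta$ when $t\ge5$, and here a further regime
appears. If $t=2r\ge6$ and $\delta<\frac1{3(r-1)}$, then the $K_{t-1}$-free graphs
of~\cite[Corollary~2.2]{LR} give $g_t(\delta,\beta)\ge\frac{r-2}{r-1}+\delta$. This exceeds the
formula in Theorem~\ref{thm:all} once $\delta-\delta^2>\beta+\frac1{(r-1)(3r-2)}$. We do not know
whether, for small $\beta$, the larger of the two expressions is the truth in this range.

\subsection*{Organisation}
Section~\ref{sec:lower} contains the constructions. The proof of Theorem~\ref{thm:main} is
outlined in Section~\ref{sec:overview} and carried out in Sections~\ref{sec:coarse}
and~\ref{sec:refined}. Theorem~\ref{thm:all} is deduced from it in Section~\ref{sec:larger}.

\section{The lower bounds}\label{sec:lower}

We start from the graphs of Bollob\'as and Erd\H os~\cite{BE}; see also~\cite[Section~2]{LR}.

\begin{thm}\label{thm:BE}
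For every $\eps>0$ and all large even $n$ there is a $K_4$-free graph $G_0$ with
$\alpha(G_0)\le\eps n$ whose vertex set splits into two triangle-free classes $V_1,V_2$ of size
$n/2$ with $e(V_1,V_2)\ge(\frac18-\eps)n^2$.
\end{thm}

For $\beta=\delta$ the following modification of these graphs is due to Fox, Loh, and
Zhao~\cite{FLZ}.

\begin{lemma}\label{lem:lower4}
Fix $\delta,\beta\in(0,\frac12]$. For large even $n$ there is a graph $G$ on $n$ vertices with
$\alpha(G)\le\delta n$, $\bk_2(G)\le\beta n$, and
$2e(G)\ge\frac14n^2+\Lambda(n,\delta n,\beta n)-o(n^2)$. If $\beta\le\delta$, then $G$ can be taken
to be $K_4$-free.
\end{lemma}

\begin{proof}
Let $\mu=\min(\delta,\beta)$, let $\eps>0$ be small, and take $G_0$ from Theorem~\ref{thm:BE}. For
$i=1,2$ choose independently and uniformly at random sets $S_i\subseteq Z_i\subseteq V_i$ with
$|S_i|=\lfloor(\mu-\eps)n\rfloor$ and $|Z_i|=\lfloor(\delta-\eps)n\rfloor$. Delete the edges inside
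$V_i$ that meet $Z_i$, and turn all pairs in
\[
 (Z_1\times Z_2)\cup(S_1\times V_2)\cup(V_1\times S_2)
\]
into edges. There are $(\delta^2+\mu(1-2\delta)-O(\eps))n^2$ such pairs, and all pairs in
$V_1\times V_2$ are equally likely to be among them. So for some choice the resulting graph $G$
satisfies
\[
 2e(V_1,V_2)\ge\bigl(\tfrac14+\delta^2+\mu(1-2\delta)-O(\eps)\bigr)n^2 .
\]

A $K_4$ in $G$ would have two vertices in each class. It would thus avoid $Z_1\cup Z_2$ and lie in
$G_0$, which is impossible. An independent set misses $Z_1$ or $Z_2$ and has at most $\eps n$
vertices outside $Z_1\cup Z_2$, so $\alpha(G)\le\delta n$. A common neighbour of an edge inside
$V_1$ belongs to $S_2$ or is one of its at most $\eps n$ common neighbours in $G_0$, and likewise
for $V_2$. All degrees inside the classes are at most $\eps n$, so a crossing edge lies in at most
$2\eps n$ triangles. Hence $\bk_2(G)\le\mu n$, which settles the case $\beta\le\delta$.

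If $\beta>\delta$, we also add every missing crossing pair independently with probability
$p=(\beta-\delta-\eps)n/|V_2\setminus Z_2|$. The bound for crossing edges is unaffected. Given an
edge inside $V_i$, each vertex of $V_{3-i}\setminus Z_{3-i}$ becomes a new common neighbour with
probability at most $p$, independently of the others. By Chernoff's inequality, with high
probability $\bk_2\le\beta n$ and the density is at least
\[
 \tfrac14+\delta-\delta^2+(\beta-\delta)\bigl(\tfrac12-\delta\bigr)-O(\eps)
 =\tfrac14+\tfrac12(\delta+\beta)-\delta\beta-O(\eps).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:lower}
For $t\ge5$, $0<\delta<\frac1{2t}$, and $\beta>0$, the lower bound in Theorem~\ref{thm:all} is
attained asymptotically by $K_t$-free graphs.
\end{prop}

\begin{proof}
For fixed $\lambda\in(0,\frac13)$ there are triangle-free graphs on $m$ vertices with independence
number at most $\lambda m$ and $(\lambda-o(1))m^2/2$ edges. This follows from work of
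Brandt~\cite{Br}; see~\cite[Corollary~2.2]{LR}. We use such graphs with independence number, and
hence maximum degree, at most $\mu n$.

For $t=2r+1$ take the join of $r$ of them, each of order $n/r$. For $t=2r$ take the join of $r-2$
of them, each of order $\frac{3n}{3r-2}$, and of a $K_4$-free graph of order $\frac{4n}{3r-2}$ from
Lemma~\ref{lem:lower4} with $\alpha\le\delta n$ and $\bk_2\le\mu n$. In both cases the join has the
required density and independence number.

A clique has at most two vertices in each triangle-free part and at most three in the $K_4$-free
part. These bounds add up to $t-1$, so there is no $K_t$. Moreover, a $K_{t-2}$ attains them in all
parts but one, where it is one vertex short. All its common neighbours lie in that part, and there
are at most $\mu n$ of them.
\end{proof}

\section{Overview}\label{sec:overview}

The usual proof of Szemer\'edi's bound shows that the reduced graph is triangle-free and that no
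regular pair has density noticeably above $\frac12$. The first fact needs only small books. The
second fails when $\alpha(G)$ is large, as the pair $(Z_1,Z_2)$ above shows. So we must bound the
total contribution of the dense pairs in terms of $\alpha(G)$.

To this end we order the clusters randomly. For each vertex we look at the first cluster in which
its relative degree is far from $\frac12$, and we keep the vertex if this degree is high. The
vertices kept form an independent set. The resulting lower bound on $\alpha(G)$ is exactly what is
needed in a weighted version of Mantel's theorem (Lemma~\ref{lem:mantel}). It follows that a
counterexample to Theorem~\ref{thm:main} is nearly bipartite.

The edges across the bipartition are then counted by means of maximal matchings in the two classes.
This gives precisely the bound we want, so the edges inside the classes have to be paid for. If
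$\alpha(G)$ is small, we choose the matchings so that many vertices are adjacent to neither end of a
matching edge. If $\alpha(G)$ is large, we follow~\cite{LR} and use that the classes contain no
short odd cycles.

\section{Coarse structure}\label{sec:coarse}

The aim of this section is the following stability result.

\begin{prop}\label{prop:coarse}
For every $\eps>0$ there are $\beta_0>0$ and $n_0$ with the following property. If $G$ has
$n\ge n_0$ vertices, $\bk_2(G)\le\beta_0n$, and $2e(G)\ge\frac14n^2+\alpha(G)^2$, then $V(G)$
splits into two classes of size at most $(\frac12+\eps)n$ such that every vertex has at most
$\eps n$ neighbours in its own class.
\end{prop}

\subsection{Coloured graphs}
Let $F$ be a graph on $[k]$ and let $R$ be a spanning subgraph of $F$. We call the edges of $R$
\emph{red} and the other edges of $F$ \emph{blue}. For $Y\subseteq[k]$ and $x\in[k]$ let $h_Y(x)$
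be the number of red neighbours of $x$ in $Y$, and let $m_Y(x)=|Y\setminus N_F(x)|$. Given
$\eta>0$, put
\[
 p_Y(x)=\frac{h_Y(x)}{h_Y(x)+m_Y(x)+\eta k}\,.
\]

\begin{dfn}
The pair $(F,R)$ is \emph{$(a,\eta)$-admissible} if $F$ is triangle-free, $R$ has maximum degree at
most $ak$, and $\sum_{x\in[k]}p_Y(x)\le ak$ for every $Y\subseteq[k]$.
\end{dfn}

Our key lemma refines the proof of Mantel's theorem in which one sums the degrees outside a largest
neighbourhood; compare F\"uredi~\cite{Fu}.

\begin{lemma}\label{lem:mantel}
If $(F,R)$ is $(a,\eta)$-admissible, $Y$ is independent in $F$, and $X=[k]\setminus Y$, then
\[
 e(F)+e(R)\le|X||Y|+(a^2+\eta)k^2-\sum_{x\in X}\bigl(1-p_Y(x)\bigr)\bigl(|Y|-d_F(x)\bigr).
\]
\end{lemma}

\begin{proof}
We drop the subscript $Y$. Let $r(x)$ and $b(x)$ be the numbers of red and blue neighbours of $x$
in $X$. As $Y$ is independent,
\[
 e(F)+e(R)=|X||Y|+\sum_{x\in X}\bigl(h(x)-m(x)+r(x)+\tfrac12b(x)\bigr).
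\]
Since $h=p(h+m+\eta k)$, each summand can be written as
\[
 h-m+r+\tfrac12b=p(h+r)+p\eta k-(1-p)(m-r-b)+\bigl(p-\tfrac12\bigr)b .
\]
We sum the four terms on the right over $X$. The first gives at most $a^2k^2$, because
$h+r\le ak$ and $\sum p\le ak$. The second gives at most $\eta k^2$. In the third we have
$m-r-b=|Y|-d_F$. The fourth gives the sum of $p(x)+p(x')-1$ over all blue edges $xx'$ inside $X$.

It remains to see that this last sum is not positive. The ends of an edge $xx'$ have no common
neighbour, so $h(x)\le m(x')$ and $m(x)\ge h(x')$. Therefore
\[
 p(x)\le\frac{m(x')}{m(x')+h(x')+\eta k}\le1-p(x').\qedhere
\]
\end{proof}

\begin{cor}\label{cor:mantel}
Every $(a,\eta)$-admissible pair satisfies $e(F)+e(R)\le(\frac14+a^2+\eta)k^2$. If along a sequence
of such pairs equality holds up to $o(k^2)$, then there are partitions $[k]=X\cup Y$ with
$e_F(X,Y)\ge(\frac14-o(1))k^2$.
\end{cor}

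\begin{proof}
Let $\Delta$ be the maximum degree of $F$. The inequality follows by applying
Lemma~\ref{lem:mantel} to a neighbourhood of size $\Delta$.

For the second part, let $Y$ be any independent set with $|Y|\ge\Delta-o(k)$. We have
$1-p_Y(x)\ge m_Y(x)/k\ge(|Y|-d_F(x))/k$, so the lemma yields
\[
 \bigl(\tfrac14k^2-|X||Y|\bigr)+\frac1k\sum_{x\in X}\max\bigl(0,|Y|-d_F(x)\bigr)^2=o(k^2).
\]
Thus $|Y|=k/2+o(k)$, and there is a set $X'\subseteq X$ with $|X\setminus X'|=o(k)$ all of whose
vertices have degree at least $k/2-o(k)$.

Apply this first to a neighbourhood of size $\Delta$, which shows $\Delta=k/2+o(k)$. If $X'$ is
independent, the partition $X\cup Y$ is as desired. Otherwise take an edge $xx'$ in $X'$ and apply
the previous paragraph again, now to $Y=N_F(x)$. The new set $X$ consists of the independent set
$N_F(x')$ and $o(k)$ further vertices. So it spans $o(k^2)$ edges, and the new partition is as
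desired.
\end{proof}

\subsection{Random independent sets}
Two disjoint vertex sets $W,W'$ of size $\ell$ and density $d=e(W,W')/\ell^2$ form a
\emph{$\xi$-quasirandom} pair if $\bigl|e(U,U')-d|U||U'|\bigr|\le\xi\ell^2$ for all $U\subseteq W$
and $U'\subseteq W'$. We use Szemer\'edi's regularity lemma~\cite{Sz78} in the form
of~\cite[Theorem~5.2]{LR}. Given $\xi$ and $k_0$, every graph on $n\ge k_0$ vertices has a vertex
partition $W_0\cup W_1\cup\dots\cup W_k$ such that $k_0\le k\le K(\xi,k_0)$, $|W_0|\le\xi n$, the
clusters $W_1,\dots,W_k$ have a common size $\ell$, and each cluster lies in at most $\xi k$ pairs
that are not $\xi$-quasirandom.

\begin{proof}[Proof of Proposition~\ref{prop:coarse}]
Consider a sequence of graphs $G$ with $n\to\infty$, $\bk_2(G)=o(n)$, and
$2e(G)\ge\frac14n^2+\alpha(G)^2$. It suffices to find partitions as required with $\eps=o(1)$.
Apply the regularity lemma with $\xi=\eta^5$ and $k_0=\lceil\eta^{-4}\rceil$, where $\eta$ tends to
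zero so slowly that $\bk_2(G)\le\eta^4\ell$. Let $d_{ij}$ be the density of $(W_i,W_j)$. For
$\tau\in[0,\frac12]$ define graphs $R_\tau\subseteq F_\tau$ on $[k]$, whose edges are quasirandom
pairs only, by
\[
 ij\in F_\tau\iff d_{ij}\ge\tfrac12-\tau+\eta,\qquad\quad
 ij\in R_\tau\iff d_{ij}\ge\tfrac12+\tau+2\eta .
\]
Put $a=\alpha(G)/(k\ell)+\eta=\alpha(G)/n+o(1)$.

\begin{clm}
For large $n$ and every $\tau\in[0,\frac12]$ the pair $(F_\tau,R_\tau)$ is $(a,\eta)$-admissible.
\end{clm}

\begin{proof}
By the counting lemma, a triangle in $F_\tau$ would give at least $(\eta^3-3\xi)\ell^3$ triangles
across three clusters. Some edge would then lie in more than $\eta^4\ell$ of them. So $F_\tau$ is
triangle-free.

For $x\in V(G)$ and $j\in[k]$ let $w(x,j)=|N(x)\cap W_j|/\ell$. Call $j$ \emph{high} for $x$ if
$w(x,j)>\frac12+\tau+\eta$, and \emph{low} for $x$ if $w(x,j)<\frac12-\tau$. Every edge $xx'$
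satisfies $w(x,j)+w(x',j)\le1+\eta$. Hence
\begin{equation}\label{eq:highlow}
 \text{an index that is high for one end of an edge is low for the other end.}
\end{equation}

Call $j$ \emph{exceptional} for $x\in W_i$ if $j=i$, if $(W_i,W_j)$ is not quasirandom, or if
$|w(x,j)-d_{ij}|\ge\eta$. For a quasirandom pair the last event occurs for at most $2\eta^4\ell$
vertices $x\in W_i$. So the number $c(x)$ of exceptional indices is at most $4\eta^4k$ on average
over $W_i$. If $j$ is not exceptional for $x\in W_i$, then $ij\in R_\tau$ implies that $j$ is high
for $x$, and $ij\in F_\tau$ implies that $j$ is not low for $x$.

By~\eqref{eq:highlow}, the vertices for which a given $j$ is high form an independent set. Thus
$(1-2\eta^4)\ell\,d_{R_\tau}(j)\le\alpha(G)$, and $d_{R_\tau}(j)\le ak$ follows.

Finally, let $Y\subseteq[k]$ and order $Y$ uniformly at random. Let $I$ consist of those vertices
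$x$ for which the first element of $Y$ that is high or low for $x$ exists and is high. Suppose that
$I$ contains an edge, and take the first index that is high or low for at least one of its ends. It
is high for that end, so by~\eqref{eq:highlow} it is low for the other end, which therefore is not
in $I$. This contradiction shows that $I$ is independent.

Let $x\in W_i$, $h=h_Y(i)$, and $m=m_Y(i)$. At least $h-c(x)$ elements of $Y$ are high for $x$ and
at most $m+c(x)$ are low. Consequently
\[
 \mathbb P(x\in I)\ge\frac{h-c(x)}{h+m+\eta k}\ge p_Y(i)-\frac{c(x)}{\eta k}\,.
\]
Summing over $x$ we get $\alpha(G)\ge\ell\bigl(\sum_ip_Y(i)-4\eta^3k\bigr)$, and so
$\sum_ip_Y(i)\le ak$.
\end{proof}

Every quasirandom pair satisfies
$d_{ij}\le2\eta+\int_0^{1/2}(\mathbf 1_{ij\in F_\tau}+\mathbf 1_{ij\in R_\tau})\,d\tau$. Therefore
\[
 \tfrac12\bigl(\tfrac14+a^2\bigr)-o(1)\le\frac{e(G)}{n^2}
 \le\int_0^{1/2}\frac{e(F_\tau)+e(R_\tau)}{k^2}\,d\tau+o(1).
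\]
By Corollary~\ref{cor:mantel} the integrand never exceeds $\frac14+a^2+\eta$. So it is within
$o(1)$ of this bound for some $\tau=o(1)$. The second part of the corollary now gives a bipartition
of $[k]$ into nearly equal halves such that almost all crossing pairs are quasirandom of density at
least $\frac12-o(1)$. We obtain a partition $V(G)=T_1\cup T_2$ with $|T_i|=n/2+o(n)$ and
\begin{equation}\label{eq:dense}
 e(U_1,U_2)\ge\tfrac12|U_1||U_2|-o(n^2)
 \qquad\text{uniformly for }U_1\subseteq T_1,\ U_2\subseteq T_2 .
\end{equation}

Every neighbourhood in $G$ spans at most $n\,\bk_2(G)=o(n^2)$ edges. By~\eqref{eq:dense}, every
vertex thus has $o(n)$ neighbours in $T_1$ or in $T_2$. Choose a partition $V(G)=V_1\cup V_2$ such
that the vertices of $V_i$ have $o(n)$ neighbours in $T_i$. Applying~\eqref{eq:dense} to
$(T_1\cap V_2,T_2)$ and to $(T_1,T_2\cap V_1)$ shows that $V_i$ differs from $T_i$ in $o(n)$
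vertices. So $V_1$ and $V_2$ are as required.
\end{proof}

\section{Refined edge counting}\label{sec:refined}

We count crossing edges with the following lemma.

\begin{lemma}\label{lem:match}
Let $U_1,U_2$ be disjoint sets of sizes $u_1,u_2$ in a graph $G$ with $\bk_2(G)\le B$. For $i=1,2$
let $M_i$ be a matching in $G[U_i]$ that leaves $z_i$ vertices uncovered, and put
\[
 L_i=\sum_{xx'\in M_i}\bigl|U_{3-i}\setminus(N(x)\cup N(x'))\bigr| .
\]
Then
\begin{align}
 2e(U_1,U_2)+2L_1&\le u_1u_2+Bu_1+z_1(u_2-B),\label{eq:m1}\\
 2e(U_1,U_2)+2L_1&\le u_1u_2+B(u_1+u_2)-B^2+(z_1-B)(z_2-B).\label{eq:m2}
\end{align}
\end{lemma}

\begin{proof}
Let $Z_i$ be the set of uncovered vertices of $U_i$. Summing over the edges of $M_1$ gives
$2e(U_1\setminus Z_1,U_2)+2L_1\le(u_1-z_1)(u_2+B)$. Summing over the edges of $M_2$ gives
$2e(Z_1,U_2\setminus Z_2)\le(u_2-z_2)(z_1+\min(z_1,B))$. Adding $2e(Z_1,Z_2)\le2z_1z_2$, we arrive
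at
\[
 2e(U_1,U_2)+2L_1\le u_1u_2+B(u_1-z_1)+z_1z_2+(u_2-z_2)\min(z_1,B).
\]
Bounding the minimum by $z_1$ yields~\eqref{eq:m1}, and bounding it by $B$ yields~\eqref{eq:m2}.
\end{proof}

\begin{prop}\label{prop:exact}
Let $\eps=10^{-18}$, $0<A\le n/2$, and $0<B\le\eps n$. Let $G$ be a graph on $n$ vertices with
minimum degree at least $n/4$, $\alpha(G)\le A$, and $\bk_2(G)\le B$. If $G$ has a partition
$V_1\cup V_2$ as in Proposition~\ref{prop:coarse}, then $2e(G)\le\frac14n^2+\Lambda(n,A,B)$.
\end{prop}

\begin{proof}
Write $n_i=|V_i|$ and $\Lambda=\Lambda(n,A,B)$. Every vertex has at least $(\frac14-\eps)n$
neighbours in the other class.

\smallskip\noindent\emph{First case: $A\le10^{-8}n$.}
Apply Lemma~\ref{lem:match} to $U_i=V_i$ and maximal matchings $M_i$, so that $z_i\le A$.

If $B\le A$, then $2e(V_1,V_2)+2L_1\le n_1n_2+\Lambda$. Indeed, this follows from~\eqref{eq:m1}
when $z_1\le B$ and from~\eqref{eq:m2} when $z_1\ge B$. If $B\ge A$, then~\eqref{eq:m1} gives the
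bound $n_1n_2+Bn_1+An_2-AB$ instead. In both situations, averaging with the estimate in which the
classes are exchanged yields
\[
 2e(V_1,V_2)+L_1+L_2\le\tfrac14n^2+\Lambda .
\]
By symmetry it suffices to find a maximal matching $M_2$ with $L_2\ge2e(V_1)$.

Choose $v_1,\dots,v_{20}\in V_1$ one after another, each time maximising the number of neighbours in
$V_1$ that are not adjacent to an earlier choice. Let $C=V_1\cap\bigcup_jN(v_j)$. By the greedy
rule, every vertex of $V_1$ has at most $|C|/20$ neighbours in $V_1\setminus C$. Hence
\[
 2e(V_1)\le2e(C)+2n_1|C|/20\le\bigl(\eps n+n_1/10\bigr)|C|\le n|C|/10 .
\]

Split $V_2$ into $2^{20}$ cells according to adjacency to $v_1,\dots,v_{20}$. Take a maximal
matching in each cell, and extend their union to a maximal matching $M_2$ of $G[V_2]$. Now let
$x\in C$, say $x\in N(v_j)$. The set $N(v_j)\cap V_2$ is a union of cells, so it contains at least
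$\frac12\bigl((\frac14-\eps)n-2^{20}A\bigr)\ge0.11n$ edges of $M_2$. Since $xv_j$ is an edge, at
most $B$ of them contain a neighbour of $x$. Thus $x$ contributes at least $n/10$ to $L_2$, and
$L_2\ge n|C|/10\ge2e(V_1)$.

\smallskip\noindent\emph{Second case: $A>10^{-8}n$.}
Now $B\le A$. Let $S_i$ be the set of isolated vertices of $G[V_i]$, and put $x_i=A-|S_i|\ge0$.
Independent subsets of $V_i\setminus S_i$ have size at most $x_i$. A vertex $v\in V_i\setminus S_i$
has a neighbour in $V_i$, with which it shares at most $B$ neighbours. Consequently
\begin{equation}\label{eq:half}
 2|N(v)\cap V_{3-i}|\le2\bigl(n_{3-i}+B-(\tfrac14-\eps)n\bigr)\le n_{3-i}+7\eps n .
\end{equation}
Let $M_i$ be a maximal matching in $G[V_i]$.

Suppose first that $x_1\ge A/10$. Each edge of $M_2$ sends at most $|S_1|+B$ edges to $S_1$, and at
most $A$ vertices of $V_2$ are uncovered. So $2e(S_1,V_2)\le|S_1|n_2+|S_1|A+Bn$. Together
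with~\eqref{eq:half} and $2e(V_1)+2e(V_2)\le\eps n^2$ this gives
\[
 2e(G)\le n_1n_2+\tfrac9{10}A^2+9\eps n^2\le\tfrac14n^2+A^2,
\]
which suffices by~\eqref{eq:Lambda}. By symmetry we may now assume $x_1,x_2\le A/10$.

Neither class contains a cycle of length $2q+1\le7$. Indeed, a vertex with $j$ neighbours on such a
cycle forms triangles with at least $j-q$ of its edges. Counting the edges from the cycle to the
other class would thus give $(2q+1)(\frac14-\eps)n\le q(\frac12+\eps)n+7B$, which is false.
By~\cite[Lemma~7.1]{LR}, every graph $H$ without cycles of length $3$, $5$, or $7$ has at most
$\alpha(H)^2$ edges. Applied to $G[V_i\setminus S_i]$ this shows $e(V_i)\le x_i^2$.

Let $Y_i$ be the set of vertices in $V_i\setminus S_i$ not covered by $M_i$, and note that
$y_i=|Y_i|\le x_i$. Apply~\eqref{eq:m2} to $U_i=V_i\setminus Y_i$, where $z_i=A-x_i$, and bound the
crossing edges at $Y_1\cup Y_2$ by~\eqref{eq:half}. We obtain
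\begin{align*}
 2e(V_1,V_2)&\le(n_1-y_1)(n_2-y_2)+Bn-B^2+(A-B-x_1)(A-B-x_2)\\
 &\qquad+y_1(n_2+7\eps n)+y_2(n_1+7\eps n)\\
 &\le n_1n_2+\Lambda+2x_1x_2+(8\eps n-A)(x_1+x_2).
\end{align*}
Adding $2x_1^2+2x_2^2$ for the edges inside the classes, we conclude that
\[
 2e(G)\le\tfrac14n^2+\Lambda+(x_1+x_2)(2x_1+2x_2+8\eps n-A)\le\tfrac14n^2+\Lambda .\qedhere
\]
\end{proof}

The minimum degree condition is removed by the method of~\cite{LR}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\beta_0\le10^{-18}$ and $n_0$ be given by Proposition~\ref{prop:coarse} for $\eps=10^{-18}$,
and put $\beta_*=\beta_0^2/2$. Suppose that $G$ is a counterexample, and let $\beta=B/n$. After
passing to a blow-up and scaling $A$ and $B$ accordingly, we may assume that
$\sqrt{\beta/2}\,n\ge n_0$ and that
\[
 2e(X)>\tfrac14\bigl(|X|^2+|X|\bigr)+\Lambda(n,A,B)
\]
holds for $X=V(G)$. Let $X$ be a minimal set with this property, and put $m=|X|$. By minimality
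$G[X]$ has minimum degree at least $m/4$.

By~\eqref{eq:Lambda} we have $m^2>Bn/2$, so $m\ge n_0$ and $B\le\sqrt{2\beta}\,m\le\beta_0m$. We
also have $2e(X)>\frac14m^2+A^2$. Since $2e(X)\le\frac12m^2$ by~\eqref{eq:Edwards}, this forces
$A\le m/2$. Propositions~\ref{prop:coarse} and~\ref{prop:exact} therefore apply to $G[X]$. They give
$2e(X)\le\frac14m^2+\Lambda(m,A,B)\le\frac14m^2+\Lambda(n,A,B)$, a contradiction.
\end{proof}

Theorem~\ref{thm:four} follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:lower4}.

\section{Larger cliques}\label{sec:larger}

\subsection{Preparations}
For $t\ge5$, a standard double counting argument disposes of the copies of $K_t$.

\begin{lemma}\label{lem:free}
For $t\ge5$ and $\eta>0$ there is some $c>0$ with the following property. Let $n$ be large, and let
$G$ be a graph on $n$ vertices with $2e(G)\ge\rho_tn^2$ and $\bk_{t-2}(G)\le cn$. Then $G$ has a
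$K_t$-free induced subgraph $G'$ on $m\ge cn$ vertices with minimum degree at least
$(\rho_t-\eta)m$ and
\[
 2e(G')-\rho_tm^2\ge2e(G)-\rho_tn^2 .
\]
\end{lemma}

\begin{proof}
Since $t\ge5$, we have $t(1-\rho_t)<3$. So we may assume that $\eta<\rho_t$ and
$t(1-\rho_t+\eta)\le3-\eta$. Choose $X\subseteq V(G)$ maximising $2e(X)-(\rho_t-\eta/2)|X|^2$, and
let $G'=G[X]$. Comparing $X$ with $V(G)$ gives the displayed inequality and $m^2\ge\eta n^2/2$.
Comparing $X$ with the sets $X\setminus\{x\}$ gives the minimum degree.

Suppose that $K$ is a $K_t$ in $G'$. At most $(3-\eta)m$ pairs in $V(K)\times X$ are not edges.
Hence at least $\eta m/3$ vertices are adjacent to all but at most two vertices of $K$. Some
$K_{t-2}$ in $K$ then has at least $\eta m/(3\binom t2)$ common neighbours, which is impossible for
small $c$.
\end{proof}

We also need the following part of~\cite[Proposition~6.4]{LR}, which we state for sequences of
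graphs.

\begin{thm}[L\"uders and Reiher]\label{thm:partition}
Fix $r\ge2$. Let $G$ run through $K_{2r}$-free graphs of order $n\to\infty$ with $\alpha(G)=o(n)$
and minimum degree at least $\rho_{2r}n$, and put $N=n/(3r-2)$. Then there are partitions
$V(G)=V_1\cup\dots\cup V_r$ such that
\begin{enumerate}
\item[(i)] $|V_i|=2N+o(n)$ for $i\le2$, and $|V_i|=3N+o(n)$ for $i\ge3$;
\item[(ii)] $e(V_i)=o(n^2)$ for all $i$;
\item[(iii)] $e(U_i,U_j)\ge d_{ij}|U_i||U_j|-o(n^2)$ uniformly for $i<j$, $U_i\subseteq V_i$, and
$U_j\subseteq V_j$, where $d_{12}=\frac12$ and $d_{ij}=1$ otherwise.
\end{enumerate}
\end{thm}

\subsection{Counting edges}
The idea is to apply Theorem~\ref{thm:main} in the common neighbourhood of a well-chosen
$K_{2r-4}$. The vertices lost in this way are paid for by missing edges.

\begin{prop}\label{prop:even}
For every $r\ge3$ there are $\eta>0$ and $n_0$ with the following property. Let $n\ge n_0$ and
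$0<B\le A\le\eta n$. Let $G$ be a $K_{2r}$-free graph on $n$ vertices with minimum degree at least
$(\rho_{2r}-\eta)n$, $\alpha(G)\le A$, and $\bk_{2r-2}(G)\le B$. Then
$2e(G)\le\rho_{2r}n^2+\Lambda(n,A,B)$.
\end{prop}

\begin{proof}
Otherwise there is a sequence of counterexamples with $\eta\to0$ and $n\to\infty$. Put
$N=n/(3r-2)$. We first show that $G$ has a partition satisfying (i)--(iii), although its minimum
degree may be slightly too low for Theorem~\ref{thm:partition}.

Let $u=\lceil3N+(r+1)\eta n\rceil$. There are arbitrarily large triangle-free graphs of order $q$
with independence number $o(q)$ and without isolated vertices~\cite{E59}. Blow up such a graph as
evenly as possible to $u$ vertices, where $q\to\infty$ slowly. This gives a triangle-free graph $H$
with $\alpha(H)=o(n)$ and minimum degree at least $u-3N$. The join of $G$ and $H$ is
$K_{2r+2}$-free. Each of its vertices has at most $3N+\eta n\le\frac3{3r+1}(n+u)$ non-neighbours,
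itself included. So Theorem~\ref{thm:partition} applies to the join, with $r+1$ in place of $r$.

By (ii), each of the $r+1$ classes lies in $V(G)$ or in $V(H)$ up to $o(n)$ vertices. By (i) and
$u=3N+o(n)$, exactly one class lies essentially in $V(H)$, and it is not one of the first two.
Discarding it and adjusting $o(n)$ vertices, we obtain a partition $V(G)=V_1\cup\dots\cup V_r$
satisfying (i)--(iii).

The next statement is a variant of~\cite[Claim~7.3]{LR} and uses only (iii) and $\alpha(G)=o(n)$.

\begin{clm}\label{clm:cliques}
Fix $\zeta>0$ and let $n$ be large. Suppose that $I\subseteq[r]$ and that $U_i\subseteq V_i$ has
size at least $\zeta n$ for each $i\in I$. Then some clique has two vertices in every $U_i$, except
that it has only one vertex in $U_1$ if $\{1,2\}\subseteq I$.
\end{clm}

\begin{proof}
If $\{1,2\}\subseteq I$, use (iii) to pick a vertex of $U_1$ adjacent to at least a third of each of
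the other sets, and shrink these sets to its neighbourhood. Then treat the remaining sets in turn.
By (iii), all but $o(n)$ vertices of the current set are adjacent to at least two thirds of every
later set. Two of these vertices form an edge. Select it and shrink the later sets to its common
neighbourhood. All sets retain at least $3^{-r}\zeta n$ vertices throughout.
\end{proof}

As $G$ is $K_{2r}$-free, the case $I=[r]$ shows that every vertex has $o(n)$ neighbours in some
class. Move every vertex to such a class. By (iii) only $o(n)$ vertices change their class. So
(i)--(iii) and the claim remain valid, and now all degrees inside the classes are $o(n)$.

Put $V_0=V_1\cup V_2$. Let $M$ be the number of non-adjacent pairs whose vertices lie in two
different sets among $V_0,V_3,\dots,V_r$. By (iii) we have $M=o(n^2)$.

Repeated use of Claim~\ref{clm:cliques} with $I=\{3,\dots,r\}$ gives $(\frac32-o(1))N$ disjoint
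copies of $K_{2r-4}$ outside $V_0$. For one of them, the set $D$ of vertices in $V_0$ that are not
completely joined to it has size at most $(\frac23+o(1))M/N=o(n)$. The graph $G[V_0\setminus D]$
satisfies $\bk_2\le B$, and each vertex of $D$ has at most $2N+o(n)$ neighbours in $V_0$. Since
$|V_0|=4N+o(n)$, Theorem~\ref{thm:main} yields
\begin{align*}
 2e(V_0)&\le\tfrac14(|V_0|-|D|)^2+\Lambda(|V_0|,A,B)+(4N+o(n))|D|\\
 &\le\tfrac14|V_0|^2+\Lambda(|V_0|,A,B)+\bigl(\tfrac43+o(1)\bigr)M .
\end{align*}

Now let $i\ge3$. The claim with $I=[r]\setminus\{i\}$ gives at least $N/2$ disjoint copies of
$K_{2r-3}$ outside $V_i$. For one of them, the set $D_i$ of vertices in $V_i$ that are not
completely joined to it has size at most $2M/N$. The graph $G[V_i\setminus D_i]$ has maximum degree
at most $B$. Hence
\[
 2e(V_i)\le B|V_i|+o(n)|D_i|\le B|V_i|+o(1)M .
\]

Adding these estimates and counting the edges between $V_0,V_3,\dots,V_r$, we get
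\[
 2e(G)\le n^2-\tfrac34|V_0|^2-\sum_{i=3}^r|V_i|^2+\Lambda(n,A,B)-\bigl(\tfrac23-o(1)\bigr)M .
\]
By the Cauchy--Schwarz inequality,
\[
 \tfrac34|V_0|^2+\sum_{i=3}^r|V_i|^2\ge\frac{n^2}{\frac43+r-2}=(1-\rho_{2r})n^2 .
\]
So for large $n$ the graph $G$ is not a counterexample.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The lower bounds are given by Proposition~\ref{prop:lower}. Let $G$ be a graph of large order $n$
with $\alpha(G)\le\delta n$, $\bk_{t-2}(G)\le\beta n$, and $2e(G)\ge\rho_tn^2$. Put $A=\delta n$
and $B=\mu n$. Take $\eta$ from Proposition~\ref{prop:even} if $t$ is even, and arbitrarily if $t$
is odd. For small $\gamma_t$, Lemma~\ref{lem:free} provides a $K_t$-free subgraph $G'$ of order
$m\ge cn$. It satisfies $\bk_{t-2}(G')\le\min(\alpha(G'),\beta n)\le B$. Moreover,
$A/m\le\gamma_t/c$ is as small as we wish.

If $t$ is even, Proposition~\ref{prop:even} gives
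\[
 2e(G)-\rho_tn^2\le2e(G')-\rho_tm^2\le\Lambda(m,A,B)\le\Lambda(n,A,B)
 =\bigl(\delta^2+\mu(1-2\delta)\bigr)n^2 .
\]

If $t=2r+1$, it suffices to prove $2e(G')\le\frac{r-1}rm^2+Bm$. This inequality is invariant under
blowing up $G'$ and scaling $A$ and $B$. So we may let $m$ tend to infinity through multiples of
$3r$, with all ratios fixed. Join $G'$ to a $K_4$-free graph from Lemma~\ref{lem:lower4} of order
$s=\frac{4m}{3r}$ with $\alpha\le A$ and $\bk_2\le B$. As in the proof of
Proposition~\ref{prop:lower}, the join satisfies $\alpha\le A$ and $\bk_{t+1}\le B$. The even case
for $t+3$ therefore gives
\[
 2e(G')+2ms+\tfrac14s^2+\Lambda(s,A,B)-o(m^2)\le\rho_{t+3}(m+s)^2+\Lambda(m+s,A,B).
\]
Here $(1-\rho_{t+3})(m+s)^2=\frac1rm^2+\frac34s^2$ and $\Lambda(m+s,A,B)-\Lambda(s,A,B)=Bm$. Thus
$2e(G')\le\frac{r-1}rm^2+Bm+o(m^2)$, and the error term disappears in the limit.
\end{proof}

\end{document}
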